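\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\HH{{\mathsf{H}}}
\newcommand\cC{{\mathcal{C}}}
\newcommand\cV{{\mathcal{V}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Velocity growth for the planar Vlasov--Poisson system]
{Polylogarithmic growth of the velocity support for the Vlasov--Poisson system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q83; Secondary 35B40}
\keywords{Vlasov--Poisson system, velocity support, asymptotic behavior, compensated integrability}

\begin{abstract}
We prove that, for every nonzero compactly supported solution of the repulsive Vlasov--Poisson system in~$\R^2$, the speed of the fastest particle lies between $c(\log t)^{1/2}$ and $C(\log t)^4$ for large~$t$. No symmetry or smallness is assumed. A logarithmic upper bound was known for radial solutions, while the bounds for general data were algebraic. The proof propagates an exponential velocity moment, using an estimate for the total rotation of the segments that join pairs of particles.
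\end{abstract}

\maketitle

\section{Introduction}

The Vlasov--Poisson system models a cloud of identical charged particles that do not collide and move in the electric field they create. In the plane, where it describes the cross-section of a long beam, it reads
\begin{equation}
\label{VP}
\left\{
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0\\
&E=K*\rho,\qquad \rho=\textstyle\int f\dd v,\qquad K(z)=z/|z|^2\\
&f|_{t=0}=f_0
\end{aligned}
\right.
\qquad x,v\in\R^2,\ t\ge0.
\end{equation}
The unknown $f\ge0$ is the density of particles in phase space, $\rho$ is the charge density and $E$ is the field. The total charge $M=\iint f\dd x\dd v$ is constant. We study the largest speed and the radius of the cloud,
\[
Q(t)=\max\{|v|\colon (x,v)\in{\rm supp}\,f(t)\},\qquad
R(t)=\max\{|x|\colon (x,v)\in{\rm supp}\,f(t)\}.
\]

In three dimensions, the growth of $Q(t)$ for general data has been the subject of a long series of algebraic bounds. It culminated in the recent theorem of Z.~Wang~\cite{Wan} that $Q(t)$ stays bounded; we refer to that paper for the history. In the plane $Q(t)$ cannot stay bounded. The logarithmic potential is an infinite reservoir of energy, and the kinetic energy grows like $\log t$, see J.~Dolbeault and G.~Rein~\cite{DR}. For radial solutions whose angular momenta stay away from zero, J.~Ben-Artzi, B.~Morisse and S.~Pankavich~\cite{BMP} showed that the maximal radial velocity is of order $(\log t)^{1/2}$ and that $R(t)$ is of order $t(\log t)^{1/2}$. Their argument rests on the explicit formula for a radial field. Without symmetry, the upper bounds we know of are powers of~$t$, obtained by estimating $\|E\|_\infty$ (see \cite{UO,Wol}, and \cite[Section~3.2]{HI} for the torus). This left open whether a small part of a general cloud can be accelerated at an algebraic rate.

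Our purpose is to show that it cannot. For all data in $C^1_c$ and large~$t$ we obtain
\begin{equation}
\label{intro}
c\,(\log t)^{1/2}\le Q(t)\le C(\log t)^4 .
\end{equation}
We do not determine the exact power of the logarithm, which is presumably~$1/2$.

The difficulty is specific to the plane. In the expanding variable $x/t$, the three-dimensional force comes with a small factor $1/t$, whereas the planar force has the same size as the inertial terms at all times. We have no useful bound for $\int|E|\dd t$ along a typical trajectory, because of small dense clusters in which the velocities may oscillate many times. The main idea is that these oscillations nearly cancel in the moment $\iint e^{\kappa\cdot v}f$. The contribution of two particles to its derivative splits into a radial part and an angular part. The radial part is a time derivative, up to harmless errors, once its coefficient is frozen at the mean velocity of the neighbouring particles. The angular part is controlled by the total rotation of the pair, which the repulsion keeps small on average.

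We use convex functions of $(t,x)$ as test functions, following D.~Serre's compensated integrability~\cite{Ser18,Ser19}. The weighted quantity~\eqref{defV} and the way Brenier's theorem is applied to it come from \cite[Section~2.2]{Wan}. Lemma~\ref{lem:mor} is an interaction Morawetz estimate (see~\cite{Moi} for kinetic versions), with a logarithmic gain similar to the passage lemma of~\cite{Wan}. The new ingredients are the rotation estimate of Proposition~\ref{pr:rot} and the corrector~\eqref{corr}. The heart of the proof is Proposition~\ref{pr:exp}, and the precise form of~\eqref{intro} is Theorem~\ref{th:main}.

\section{The Vlasov--Poisson equations}

Throughout, $0\le f_0\in C^1_c(\R^4)$ and $f_0\not\equiv0$. We start from the classical existence theorem.

\begin{theorem}[\cite{UO,Wol}]
\label{th:exist}
System~\eqref{VP} has a unique global $C^1$ solution whose support is bounded on bounded time intervals. The field is continuous, and $C^1$ in~$x$. The characteristic flow $\dot X=V$, $\dot V=E(t,X)$ preserves the Lebesgue measure of~$\R^4$, and $f$ is constant along it.
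\end{theorem}

The lower bounds follow from known identities (see~\cite{DR}). We recall the argument.

\begin{lemma}
\label{lem:low}
There is $C=C(f_0)$ such that, for $t\ge2$,
\[
\iint|v|^2f\dd x\dd v\ge M^2\log t-C,\qquad \iint|x|^2f\dd x\dd v\ge M^2t^2\log t-Ct^2 .
\]
\end{lemma}

\begin{proof}
Let $U(t)=\iint\log|x-y|\,\rho(t,x)\rho(t,y)\dd x\dd y$. As $K$ is odd, we have $U'=2\iint v\cdot Ef$ and $2\int x\cdot E\rho=M^2$. Therefore $\iint|v|^2f-U$ is constant, and
\[
\frac{\rm d}{{\rm d}t}\Bigl(\iint\Bigl|v-\frac xt\Bigr|^2f-U+M^2\log t\Bigr)=-\frac2t\iint\Bigl|v-\frac xt\Bigr|^2f\le0 .
\]
This gives $U\ge M^2\log t-C$, and hence the first bound. The second one follows on integrating $\frac{{\rm d}^2}{{\rm d}t^2}\iint|x|^2f=2\iint|v|^2f+M^2$ twice.
\end{proof}

For the upper bounds we work with trajectories, in dimensionless form. We label the particles by their initial state $i\in{\rm supp}\,f_0$. Fix $T>0$, and set $Q_*=\max_{[0,T]}Q$ and $R_*=R(0)+TQ_*$. Let
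\begin{equation}
\label{resc}
x_i(t)=R_*^{-1}X_i(R_*t/Q_*),\qquad v_i=\dot x_i,\qquad 0\le t\le t_*=TQ_*/R_*\le1 .
\end{equation}
We give the labels the measure $\mu=Q_*^{-2}f_0\dd x\dd v$, whose mass is $m=M/Q_*^2$. Integration against $\mu$ is written $\dd i$, $\dd j$, and so on. Then
\begin{equation}
\label{flow}
\dot v_i=E_i:=\int K(x_i-x_j)\dd j,\qquad |x_i|\le1,\qquad |v_i|\le1 .
\end{equation}
Since $\rho\le\pi\|f_0\|_\infty Q_*^2$ on $[0,T]$, for any $L\ge\max\{2,\log(\pi\|f_0\|_\infty R_*^2)\}$,
\begin{equation}
\label{dens}
\text{the image of $\mu$ under $i\mapsto x_i(t)$ has density at most $e^L$.}
\end{equation}
Until the proof of Theorem~\ref{th:main} we use only \eqref{flow}--\eqref{dens}, we assume $m\le1$, and $c$, $C$ denote positive absolute constants. We set
\[
\lambda=24L,\qquad h=e^{-50L},\qquad S=\{2^\nu h\colon \nu=0,1,\dots,\ 2^\nu h\le6\}.
\]
The set $S$ has at most $CL$ elements.

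For a pair $(i,j)$ we use the following notation, dropping the indices when possible:
\[
z=x_i-x_j,\quad \xi=v_i-v_j,\quad \hat z=\frac z{|z|},\quad r=\sqrt{h^2+|z|^2},\quad n=\frac zr,\quad \ell=\log\frac3r .
\]
For $0\le\sigma\le1$ we put $x^\sigma=x_j+\sigma z$ and $v^\sigma=v_j+\sigma\xi$. Note that $0\le\ell\le51L$, and that $r\le s<2r$ for exactly one $s\in S$. Differentiating $z=rn$ gives
\begin{equation}
\label{polar}
\frac\xi r=\dot n-\dot\ell\,n,\qquad |\dot\ell|\le\frac{|\xi|}r,\qquad |\dot n|\le\frac{|\xi\wedge n|}r+\frac{2h^2}{r^3}.
\end{equation}
By~\eqref{dens}, the scales below $h$ are negligible:
\begin{equation}
\label{floor}
\int\Bigl(\Bigl|K(z)-\frac nr\Bigr|+\frac{h^2}{r^3}\Bigr)\dd j\le Che^L=Ce^{-49L}.
\end{equation}
For a triple we set $d_{ijk}=(h^2+|x_k-x_i|^2+|x_k-x_j|^2)^{1/2}$. We have $d_{ijk}\ge r_{ij}/\sqrt2$. Moreover, $d_{ijk}$ is comparable to $r_{ij}+r_{ik}$, and hence to its value for any permutation of the indices.

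Let $\cC$ be the set of convex $C^2$ functions $\Phi$ on $[0,t_*]\times\R^2$ with $|\nabla_{t,x}\Phi|\le1$. We write $\bar v=(1,v)$, and identify a spatial vector $y$ with $(0,y)$. For a symmetric matrix $\HH$ we put $\HH[p,q]=p\cdot\HH q$ and $\HH[p]=\HH[p,p]$. Along a trajectory,
\begin{equation}
\label{one}
\frac{\rm d}{{\rm d}t}\bigl(\bar v_i\cdot\nabla_{t,x}\Phi(t,x_i)\bigr)=D^2\Phi(t,x_i)[\bar v_i]+E_i\cdot\nabla_x\Phi(t,x_i).
\end{equation}
Exchanging $i$ and $j$ gives the Irving--Kirkwood formula~\cite{IK}: for any $\psi\in C^2(\R^2)$,
\begin{equation}
\label{IK}
\int E_i\cdot\nabla\psi(x_i)\dd i=\frac12\iint\!\!\int_0^1D^2\psi(x^\sigma)[\hat z]\dd\sigma\dd i\dd j .
\end{equation}
Integrating~\eqref{one} in $i$ and $t$, we deduce
\begin{equation}
\label{virial}
\int_0^{t_*}\!\!\iint\!\!\int_0^1D^2\Phi(t,x^\sigma)[\hat z]\dd\sigma\dd i\dd j\dd t\le6m\qquad\text{for all }\Phi\in\cC .
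\end{equation}

Finally, we fix $\kappa\in\R^2$ with $|\kappa|=\lambda$, and we define $\omega_i=e^{\kappa\cdot v_i}$,
\begin{equation}
\label{defV}
N(t)=\int\omega_i\dd i,\qquad
\cV=\sup_{\Phi\in\cC}\int_0^{t_*}\!\!\int\omega_i\,D^2\Phi(t,x_i)[\bar v_i]\dd i\dd t .
\end{equation}
The supremum is finite by~\eqref{one}, because $\omega_i$ and $E_i$ are bounded.

\section{Analysis of the relative motion of two particles}

We first bound two space-time integrals by small multiples of~$\cV$. The first one is built from
\[
q_i=\int\frac{|\xi_{ij}|^2}{r_{ij}}\dd j+\iint\frac{\dd j\dd k}{d_{ijk}} .
\]

\begin{lemma}
\label{lem:mor}
There is $\Psi\in\cC$ such that $q_i\le CLm\,D^2\Psi(t,x_i)[\bar v_i]$ for all $i$ and~$t$. In particular,
\begin{equation}
\label{mor}
\int_0^{t_*}\!\!\int\omega_iq_i\dd i\dd t\le CLm\,\cV .
\end{equation}
\end{lemma}

\begin{proof}
Let $a(y)$ be the mean of the functions $\sqrt{s^2+|y|^2}$ over $s\in S$. It is smooth and convex, and $|\nabla a|\le1$. The Hessian of $\sqrt{s^2+|y|^2}$ is at least $s^2(s^2+|y|^2)^{-3/2}\,{\rm Id}$. Keeping one value of $s$ comparable to $\sqrt{h^2+|y|^2}$, we get
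\begin{equation}
\label{hessa}
D^2a(y)\ge\frac{c}{L\sqrt{h^2+|y|^2}}\,{\rm Id}\qquad\text{for }|y|\le2 .
\end{equation}
Set $\Psi(t,x)=\frac1{2m}\int a(x-x_j(t))\dd j$, so that $|\nabla_{t,x}\Psi|\le1$. For $p=(p_0,p')\in\R\times\R^2$, formula~\eqref{IK} with $\psi=a(x-\cdot)$ gives
\[
2m\,D^2\Psi[p]=\int D^2a(x-x_j)[p'-p_0v_j]\dd j
+\frac{p_0^2}2\iint\!\!\int_0^1D^2a(x-x^\sigma_{jk})[\hat z_{jk}]\dd\sigma\dd j\dd k .
\]
Thus $\Psi$ is convex in $(t,x)$. Now take $x=x_i$ and $p=\bar v_i$, and use~\eqref{hessa} together with $\sqrt{h^2+|x_i-x^\sigma_{jk}|^2}\le Cd_{ijk}$.
\end{proof}

The second integral measures the rotation of the segments $[x_i,x_j]$. Its integrand is only linear in~$\xi$, so it is not controlled by $q_i$ when the relative velocity is small. The key observation is that $|\xi\wedge\hat z|$ is the volume spanned, in space-time, by the two world lines and the direction of the force.

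\begin{proposition}
\label{pr:rot}
We have
\begin{equation}
\label{rot}
\int_0^{t_*}\!\!\iint\sqrt{\omega_i\omega_j}\;\frac{|\xi\wedge n|}r\dd i\dd j\dd t\le CL\sqrt m\;\cV .
\end{equation}
\end{proposition}

\begin{proof}
For $s\in S$, let $\chi_i(t,x)$ be the indicator function of $\{0\le t\le t_*,\ |x-x_i(t)|\le s\}$. Define
\[
g(t,x)=s^{-3}\iint\chi_i\chi_j\sqrt{\omega_i\omega_j}\;|\xi\wedge\hat z|\dd i\dd j,\qquad G=\int_{\R^3}g .
\]
If $|z|\le s$, then $\int\chi_i\chi_j\dd x\ge\pi s^2/4$. So the pairs with $r\le s<2r$ contribute at most $CG$ to~\eqref{rot}. It is enough to prove $G\le C\sqrt m\,\cV$, and we may assume $G>0$.

The function $g$ is bounded and compactly supported. By Brenier's theorem~\cite{Bre}, there is a convex function $\Phi$ on $\R^3$ whose gradient sends $g/G$ to the uniform probability on the unit ball. Replacing $\Phi$ by the supremum of its supporting affine functions of slope at most~$1$, we may assume that it is $1$-Lipschitz. Let $\HH(t,x)\ge0$ be the density of the absolutely continuous part of $D^2\Phi$. By \cite[Theorem~4.4]{McC}, $\det\HH=\frac{4\pi}3\,g/G$ almost everywhere on $\{g>0\}$.

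We have $|\xi\wedge\hat z|=|\det(\bar v_i,\bar v_j,\hat z)|$. Hadamard's inequality therefore gives
\[
|\xi\wedge\hat z|^2\det\HH\le\HH[\bar v_i]\,\HH[\bar v_j]\,\HH[\hat z].
\]
By the Cauchy--Schwarz inequality, $g\sqrt{\det\HH}\le A_1A_2^{1/2}$, where
\[
A_1=s^{-2}\int\chi_i\,\omega_i\,\HH[\bar v_i]\dd i,\qquad A_2=s^{-2}\iint\chi_i\chi_j\,\HH[\hat z]\dd i\dd j .
\]
Hence $g\le CG^{1/3}A_1^{2/3}A_2^{1/3}$, and H\"older's inequality yields
\begin{equation}
\label{GA}
G\le C\Bigl(\int_{\R^3}A_1\Bigr)\Bigl(\int_{\R^3}A_2\Bigr)^{1/2}.
\end{equation}

Let $\Phi_\epsilon$ and $\HH_\epsilon$ be mollifications of $\Phi$ and $\HH$ with the same nonnegative kernel. Then $D^2\Phi_\epsilon\ge\HH_\epsilon$, and $\HH_\epsilon\to\HH$ in $L^1_{\rm loc}$. All the translates $\Phi_\epsilon(t,\cdot+y)$ belong to~$\cC$. We insert them in~\eqref{defV}, integrate over $|y|\le s$ and let $\epsilon\to0$. This gives $\int A_1\le\pi\cV$. Next, $\chi_i\chi_j=1$ implies $|x-x^\sigma|\le s$ for all $\sigma\in[0,1]$. The same argument with~\eqref{virial} thus gives $\int A_2\le6\pi m$. We conclude by~\eqref{GA}.
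\end{proof}

We now attach to each pair the mean velocity of its neighbours. Let
\[
p_{ij}(k)=\frac{d_{ijk}^{-4}}{Z_{ij}},\qquad Z_{ij}=\int d_{ijk}^{-4}\dd k,\qquad u=u_{ij}=\int v_k\,p_{ij}(k)\dd k,
\]
and
\[
\delta^2=\int\bigl(|v_k-v_i|^2+|v_k-v_j|^2\bigr)p_{ij}(k)\dd k,\qquad
\Omega=e^{\kappa\cdot u},\qquad \tilde\omega=\int\omega_k\,p_{ij}(k)\dd k .
\]
These quantities are symmetric in $(i,j)$. By Jensen's inequality,
\begin{equation}
\label{jensen}
|v^\sigma-u|\le\delta,\qquad |\xi|\le\sqrt2\,\delta\le4,\qquad \Omega\le\tilde\omega .
\end{equation}
The advantage of $u$ over $v_i$ is that the forces acting at distances smaller than $r$ cancel in~$\dot u$.

\begin{lemma}
\label{lem:mean}
At each time,
\begin{gather}
\label{udot}
|\dot u_{ij}|\le C\,\frac{\delta^2}r+C\int\frac{\dd k}{d_{ijk}},\\
\label{mass}
\iint\tilde\omega\dd i\dd j\le CLm\,N(t),\\
\label{resample}
\iint(\omega_i+\omega_j+\tilde\omega)\frac{\delta^2}r\dd i\dd j+\iiint\frac{\tilde\omega_{ij}}{d_{ijk}}\dd i\dd j\dd k\le CL^2\int\omega_iq_i\dd i .
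\end{gather}
\end{lemma}

\begin{proof}
Write $d_k=d_{ijk}$. We have
\[
\dot u=\int E_k\,p_{ij}(k)\dd k-4\int\frac{\dot d_k}{d_k}(v_k-u)\,p_{ij}(k)\dd k .
\]
Here $|\dot d_k|^2\le|v_k-v_i|^2+|v_k-v_j|^2$ and $\int|v_k-u|^2p_{ij}(k)\dd k\le\delta^2$. So the last term is at most $C\delta^2/r$ in norm. The first term equals
\[
\frac1{2Z_{ij}}\iint(d_k^{-4}-d_l^{-4})\,K(x_k-x_l)\dd k\dd l .
\]
If $d_k\le d_l$, then $0\le d_k^{-4}-d_l^{-4}\le4d_k^{-4}(d_l-d_k)/d_l\le Cd_k^{-4}|x_k-x_l|/d_l$. The other case is symmetric, and \eqref{udot} follows.

Next fix $i$, $k$ and $s\in S$. If $r_{ij}\le s<2r_{ij}$, then $Z_{ij}\ge cs^{-4}\mu\{l\colon r_{il}\le s\}$ and $d_{ijk}\ge c(s+r_{ik})$. The integral of $p_{ij}(k)$ over these $j$ is thus at most $Cs^4(s+r_{ik})^{-4}$. Summing over $s$, we find
\begin{equation}
\label{kernel}
\int p_{ij}(k)\dd j\le CL,\qquad \int\frac{p_{ij}(k)}{r_{ij}}\dd j\le\frac C{r_{ik}} .
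\end{equation}
The first of these bounds gives~\eqref{mass}.

Put $\tau_{ij}=\int\omega_k|v_k-v_i|^2p_{ij}(k)\dd k$, and note that $\delta^2\le3\int|v_k-v_i|^2p_{ij}(k)\dd k+2|\xi|^2$. The second bound in~\eqref{kernel} gives
\[
\iint\frac{\omega_i\,\delta^2+\tau_{ij}}r\dd i\dd j\le C\int\omega_iq_i\dd i .
\]
By symmetry, the same holds for $\omega_j\delta^2/r$. Distinguishing the cases $\lambda|v_k-v_i|\le1$ and $\lambda|v_k-v_i|>1$, we see that $\tilde\omega\le3\omega_i+\lambda^2\tau_{ij}$. Since $\delta^2\le8$ and $\int d_{ijk}^{-1}\dd k\le\sqrt2\,m/r$, we obtain~\eqref{resample}.
\end{proof}

We can now propagate the exponential moment.

\begin{proposition}
\label{pr:exp}
There are absolute constants $\varepsilon>0$ and $L_0\ge2$ such that, if $L\ge L_0$ and $m\le\varepsilon L^{-8}$, then $N(t)\le2N(0)$ on $[0,t_*]$.
\end{proposition}

\begin{proof}
Fix $\Phi\in\cC$. Let $\varphi(t,x,v)=\bar v\cdot\nabla_{t,x}\Phi(t,x)$, so that $|\varphi|\le\sqrt2$ for $|v|\le1$. We write $\varphi_i$ for its value at $(t,x_i,v_i)$. We also set
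\[
Y_i=\nabla_v(e^{\kappa\cdot v}\varphi)(t,x_i,v_i)=\omega_i\bigl(\kappa\,\varphi_i+\nabla_x\Phi(t,x_i)\bigr),\qquad
I_{ij}=\frac nr\cdot(Y_i-Y_j).
\]
By \eqref{one}, \eqref{floor} and the exchange of $i$ and $j$,
\begin{equation}
\label{start}
\frac{\rm d}{{\rm d}t}\int\omega_i\varphi_i\dd i\ge\int\omega_i\,D^2\Phi(t,x_i)[\bar v_i]\dd i+\frac12\iint I_{ij}\dd i\dd j-Ce^{-L}N(t).
\end{equation}

We begin with a lower bound for $I_{ij}$. In the integrals over $\sigma$ below, $\HH=D^2\Phi$ and $\nabla_x\Phi$ are evaluated at $(t,x^\sigma)$. We put $\varphi^\sigma=\varphi(t,x^\sigma,v^\sigma)$, $\omega^\sigma=e^{\kappa\cdot v^\sigma}$, $b=\kappa\cdot n$ and
\[
\Theta=\int_0^1\bigl(b^2\varphi^\sigma+2b\,n\cdot\nabla_x\Phi\bigr)\dd\sigma,\qquad\text{so that }|\Theta|\le C\lambda^2 .
\]
We claim that, for every pair,
\begin{equation}
\label{pair}
\begin{split}
I_{ij}\ge{}&\Omega\int_0^1\Bigl(\frac16\HH[n]-2\lambda^2\HH[\bar v^\sigma]\Bigr)\dd\sigma-\dot\ell\,\Omega\,\Theta\\
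&-C\lambda^2\Omega\,|\dot n|-C\lambda^3(\omega_i+\omega_j+\Omega)\frac{\delta^2}r .
\end{split}
\end{equation}
Suppose first that $\lambda\delta>1$. We have $|I_{ij}|\le C\lambda(\omega_i+\omega_j)/r$ and $|\dot\ell\,\Theta|\le C\lambda^2\delta/r$. Also
\[
\int_0^1\HH[n]\dd\sigma=\frac nr\cdot\bigl(\nabla_x\Phi(t,x_i)-\nabla_x\Phi(t,x_j)\bigr)\le\frac2r .
\]
All these terms are dominated by the last one in~\eqref{pair}, which proves the claim in this case.

Suppose now that $\lambda\delta\le1$. Differentiating along the segment from $(x_j,v_j)$ to $(x_i,v_i)$, and using $z/r=n$, we get
\begin{equation}
\label{chord}
I_{ij}=\int_0^1\omega^\sigma\bigl(\HH[n]+b\,\HH[\bar v^\sigma,n]\bigr)\dd\sigma+\int_0^1\omega^\sigma\,\frac\xi r\cdot\Gamma^\sigma\dd\sigma,
\end{equation}
where $\Gamma^\sigma=(b\varphi^\sigma+n\cdot\nabla_x\Phi)\kappa+b\nabla_x\Phi$. By~\eqref{jensen}, $\Omega/3\le\omega^\sigma\le3\Omega$ and $|\omega^\sigma-\Omega|\le2\lambda\delta\,\Omega$. Since $\HH\ge0$, we have $|b\,\HH[\bar v^\sigma,n]|\le\frac12\HH[n]+\frac12\lambda^2\HH[\bar v^\sigma]$. So the first integral in~\eqref{chord} is at least the first term of~\eqref{pair}. In the second integral $|\Gamma^\sigma|\le C\lambda^2$, and replacing $\omega^\sigma$ by $\Omega$ costs at most $C\lambda^3\Omega\,\delta^2/r$. We then use $\xi/r=\dot n-\dot\ell\,n$ and $\int_0^1n\cdot\Gamma^\sigma\dd\sigma=\Theta$. This proves~\eqref{pair}.

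Two terms in~\eqref{pair} are not controlled by the previous estimates: the radial term $\dot\ell\,\Omega\,\Theta$ and the negative Hessian term. We remove both with the corrector
\begin{equation}
\label{corr}
J_{ij}=\Omega\Bigl(\ell\,\Theta+\beta\int_0^1\varphi^\sigma\dd\sigma\Bigr),\qquad \beta=2\lambda^2+6\lambda^2(51L)^2\le CL^4 .
\end{equation}
Let $B_{ij}=\Omega\,(\ell b^2+\beta)$. It is symmetric, and $\beta\Omega\le B_{ij}\le CL^4\Omega$. Since $\dot x^\sigma=v^\sigma$, differentiation gives
\[
\begin{split}
\dot J_{ij}\ge{}&\dot\ell\,\Omega\,\Theta+\int_0^1\bigl(B_{ij}\HH[\bar v^\sigma]+2\ell b\,\Omega\,\HH[\bar v^\sigma,n]\bigr)\dd\sigma
+B_{ij}\int_0^1\dot v^\sigma\cdot\nabla_x\Phi\dd\sigma\\
&-CL^5\Omega\,|\dot u|-CL^3\Omega\,|\dot n| .
\end{split}
\]
The last two terms come from the derivatives of $\Omega$ and of~$n$, respectively. We have $|2\ell b\,\HH[\bar v^\sigma,n]|\le\frac16\HH[n]+6\ell^2\lambda^2\HH[\bar v^\sigma]$. By the choice of $\beta$, the Hessian terms have a nonnegative sum when we add~\eqref{pair}. The radial terms cancel, and we are left with
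\begin{equation}
\label{sum}
I_{ij}+\dot J_{ij}\ge B_{ij}\int_0^1\dot v^\sigma\cdot\nabla_x\Phi\dd\sigma
-CL^5\Omega\,|\dot u|-CL^3\Omega\,|\dot n|-CL^3(\omega_i+\omega_j+\Omega)\frac{\delta^2}r .
\end{equation}

Let us turn to the first term on the right, where $\dot v^\sigma=\sigma E_i+(1-\sigma)E_j$. Set
\[
\zeta(x,y)=\int_0^1\sigma\,\nabla_x\Phi\bigl(t,y+\sigma(x-y)\bigr)\dd\sigma .
\]
Then $|\zeta|\le1/2$, and the convexity of $\Phi$ gives $(x-x')\cdot(\zeta(x,y)-\zeta(x',y))\ge0$. We use first the symmetry in $(i,j)$, and then the exchange of $i$ and~$k$:
\begin{equation}
\label{force}
\begin{split}
\iint B_{ij}\int_0^1\dot v^\sigma&\cdot\nabla_x\Phi\dd\sigma\dd i\dd j
=2\iint B_{ij}\,E_i\cdot\zeta(x_i,x_j)\dd i\dd j\\
&=\iiint K(x_i-x_k)\cdot\bigl(B_{ij}\zeta(x_i,x_j)-B_{kj}\zeta(x_k,x_j)\bigr)\dd i\dd j\dd k\\
&\ge-\frac12\iiint\frac{|B_{ij}-B_{kj}|}{|x_i-x_k|}\dd i\dd j\dd k .
\end{split}
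\end{equation}
We claim that
\begin{equation}
\label{lip}
\frac{|B_{ij}-B_{kj}|}{|x_i-x_k|}\le CL^5\,\frac{\tilde\omega_{ij}+\tilde\omega_{kj}}{d_{ijk}} .
\end{equation}
If $|x_i-x_k|>r_{ij}/2$, then $d_{ijk}\le C|x_i-x_k|$, and \eqref{lip} follows from $B\le CL^4\tilde\omega$. Otherwise $d_{ijk}\le Cr_{ij}$. Observe that $B_{ij}$ depends on $i$ only through the position $x_i$. We may therefore replace $x_i$, in its definition, by any point $x$ of the segment $[x_i,x_k]$. This changes $r_{ij}$ and each $d_{ijl}$ by bounded factors only, so $\Omega$ stays below $C\tilde\omega_{ij}$. The gradients in $x$ of $n$, $\ell$ and $u$ are at most $C/r_{ij}$; for $u$ we use that $|v_l|\le1$. Hence $|\nabla_xB|\le CL^5\tilde\omega_{ij}/r_{ij}$ on the segment, and \eqref{lip} follows again.

It remains to treat $\Omega|\dot n|$. If $\lambda\delta\le1$, then $\Omega\le3\sqrt{\omega_i\omega_j}$. If $\lambda\delta>1$, then $|\xi|\le\sqrt2\,\lambda\delta^2$. So~\eqref{polar} gives
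\[
\Omega\,|\dot n|\le3\sqrt{\omega_i\omega_j}\;\frac{|\xi\wedge n|}r+C\lambda\,\tilde\omega\,\frac{\delta^2}r+2e^\lambda\frac{h^2}{r^3}.
\]
By~\eqref{floor} and the bound $N(t)\ge me^{-\lambda}$, the integral of the last term over the pairs is at most $Ce^{-L}N(t)$.

We now integrate~\eqref{sum} over the pairs, using \eqref{force}, \eqref{lip}, \eqref{udot} and \eqref{resample}. We obtain
\[
\begin{split}
\iint(I_{ij}+\dot J_{ij})\dd i\dd j\ge{}&-CL^7\int\omega_iq_i\dd i
-CL^3\iint\sqrt{\omega_i\omega_j}\;\frac{|\xi\wedge n|}r\dd i\dd j\\
&-CL^3e^{-L}N(t).
\end{split}
\]
Moreover, $\iint|J_{ij}|\dd i\dd j\le CL^5mN(t)$ by~\eqref{mass}. Let $N_*=\max_{[0,t_*]}N$. We integrate~\eqref{start} over $[0,t_1]\subset[0,t_*]$ and apply \eqref{mor} and~\eqref{rot}. This yields
\begin{equation}
\label{final}
\int_0^{t_1}\!\!\int\omega_i\,D^2\Phi(t,x_i)[\bar v_i]\dd i\dd t\le\Bigl[\int\omega_i\varphi_i\dd i\Bigr]_{t=0}^{t=t_1}+\eta\,(N_*+\cV),
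\end{equation}
with $\eta=C(L^8m+L^4\sqrt m+L^3e^{-L})$ independent of $\Phi$ and $t_1$. We choose $\varepsilon$ and $L_0$ so that $\eta\le1/20$. Taking $t_1=t_*$ and the supremum over $\Phi$ gives $\cV\le3N_*+\eta(N_*+\cV)$, and hence $\cV\le4N_*$. Finally we take $\Phi(t,x)=-t$, for which $\varphi=-1$. Then \eqref{final} becomes $N(t_1)\le N(0)+N_*/4$. As $t_1$ is arbitrary, $N_*\le2N(0)$.
\end{proof}

\section{Large time growth of the velocity support}

\subsection{Statement of the main result}

We are ready to match the lower bounds of Lemma~\ref{lem:low} up to a power of the logarithm.

\begin{theorem}
\label{th:main}
Let $0\le f_0\in C^1_c(\R^4)$, $f_0\not\equiv0$, and let $f$ be the solution of~\eqref{VP}. There are positive constants $c_1$, $c_2$ and $t_0$, depending on $f_0$, such that for all $t\ge t_0$,
\begin{equation}
\label{main}
c_1(\log t)^{1/2}\le Q(t)\le c_2(\log t)^4,\qquad
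c_1t(\log t)^{1/2}\le R(t)\le c_2t(\log t)^4 .
\end{equation}
In particular, $\|\rho(t)\|_\infty=O((\log t)^8)$, and every velocity moment of $f$ grows at most like a power of $\log t$.
\end{theorem}

Proposition~\ref{pr:exp} shows that the fast particles carry an extremely small charge. We still have to show that there are none. The point is that a fast particle feels almost no force from the other fast ones, and that it passes the slow ones too quickly to be deflected.

\subsection{Analysis of a single trajectory}

We return to the variables~\eqref{resc}.

\begin{lemma}
\label{lem:single}
There are absolute constants $\varepsilon>0$ and $L_0\ge2$ with the following property. If $L\ge L_0$, $m\le\varepsilon L^{-8}$ and $|v_i(0)|\le1/8$ for all $i$, then $|v_i(t)|<1$ for all $i$ and all $t\in[0,t_*]$.
\end{lemma}

\begin{proof}
Suppose that $|v_i(t_2)|=1$ for some $i$ and $t_2$, and let $w=v_i(t_2)$. Let $t_1$ be the last time before $t_2$ at which $w\cdot v_i=1/2$. Then
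\begin{equation}
\label{half}
\mathcal I:=\int_{t_1}^{t_2}|E_i|\dd t\ge\frac12 .
\end{equation}
We apply Proposition~\ref{pr:exp} with $\kappa=\lambda w$. Since $N(0)\le me^{\lambda/8}$, we have at all times
\[
\mu\{j\colon w\cdot v_j\ge1/4\}\le2me^{-\lambda/8}\le2e^{-3L}.
\]
By~\eqref{dens}, for any $s>0$ the integral of $1/|z|$ over this set is at most $2\pi e^Ls+2e^{-3L}/s$. The choice $s=e^{-2L}$ bounds it by $Ce^{-L}$. For all the other $j$ we have $|\xi|\ge1/4$ when $t\in[t_1,t_2]$. Together with~\eqref{floor}, this gives
\[
|E_i|\le16\,q_i+Ce^{-L}\qquad\text{on }[t_1,t_2].
\]
On the other hand, Lemma~\ref{lem:mor} and identity~\eqref{one} for $\Psi$ give
\[
\int_{t_1}^{t_2}q_i\dd t\le CLm\int_{t_1}^{t_2}D^2\Psi(t,x_i)[\bar v_i]\dd t\le CLm\,(3+\mathcal I).
\]
Therefore $\mathcal I\le CLm(3+\mathcal I)+Ce^{-L}$. After decreasing $\varepsilon$ and increasing $L_0$ if necessary, this contradicts~\eqref{half}.
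\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bounds follow from Lemma~\ref{lem:low}, because $\iint|v|^2f\le MQ(t)^2$ and $\iint|x|^2f\le MR(t)^2$.

For the upper bounds, fix $T\ge2$ and rescale as in~\eqref{resc}, with
\[
L=\max\bigl\{L_0,\ \log\bigl(\pi\|f_0\|_\infty(R(0)+TQ_*)^2\bigr)\bigr\}.
\]
By the definition of $Q_*$, some trajectory reaches the speed $1$ in the rescaled variables. So one of the hypotheses of Lemma~\ref{lem:single} fails: either $Q_*<8Q(0)$, or $M/Q_*^2>\varepsilon L^{-8}$. In both cases
\[
Q_*\le8Q(0)+\sqrt{M/\varepsilon}\;L^4\le C(f_0)\bigl((\log T)^4+(\log(2+Q_*))^4\bigr).
\]
The last term is at most $Q_*/2$ plus a constant depending on $f_0$. Hence $Q(T)\le Q_*\le c_2(\log T)^4$. The remaining assertions follow from $R(T)\le R(0)+TQ_*$ and $\|\rho(T)\|_\infty\le\pi\|f_0\|_\infty Q(T)^2$.
\end{proof}

\begin{remark}
The exponent $4$ is not expected to be optimal. It comes from the condition that $L^4\sqrt m$ be small. Two factors of $L$ are due to the size of $\kappa$, one to the bound on $\ell$, and one to the sum over the scales in Proposition~\ref{pr:rot}. The argument of Lemma~\ref{lem:single}, apart from its use of Proposition~\ref{pr:exp}, only needs $Lm$ to be small. That condition corresponds to the rate $(\log t)^{1/2}$ of radial solutions~\cite{BMP}, and whether this rate holds for all data remains open. The repulsive sign is used in~\eqref{virial}, in the convexity of $\Psi$, in~\eqref{pair} and in~\eqref{force}. The proof therefore gives no information on gravitational systems, or on plasmas with charges of both signs.
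\end{remark}

\end{document}
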